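\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fl{\mathfrak{l}}
\def\M{\mathcal{M}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\def\proofend{\hspace*{1cm}\hfill$\rule{2mm}{2mm}$\par\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}

\begin{document}

\title{The torsion in the $L^p$-cohomology of\\ higher rank symmetric spaces}
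\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12cm}{\small{\bf Abstract:}
The $L^p$-cohomology of $\SL_n(\R)/\SO_n$, $n\ge3$, is known to be Hausdorff in degrees below $n$. We prove that in degree $n$ it fails to be Hausdorff if and only if $n-1\le p\le\lfloor n^2/4\rfloor$. We also find intervals of such exponents for orthogonal, unitary and symplectic groups.}
\end{center}

\section{Introduction}

For a complete Riemannian manifold $M$ and $1<p<\infty$, the $L^p$-cohomology in degree $k$ is the space of closed $k$-forms in $L^p$ modulo differentials of forms in $L^p$. The closure of zero in this quotient is the \emph{torsion} $T^{k,p}(M)$. One has $T^{k+1,p}(M)=0$ exactly when
$$h_{k,p}(M)=\inf_\beta\frac{\|d\beta\|_p}{\dist_p(\beta,\ker d)}$$
is positive, where $\beta$ runs through the non-closed $k$-forms in $L^p$. For $k=0$, $p=1$ and $M$ of infinite volume, this infimum is the Cheeger constant.

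The problem of computing the $L^p$-cohomology and its torsion for a symmetric space $X$ of noncompact type goes back to Gromov \cite{gr}; see also the survey \cite{p2}. Borel \cite{bo} treated $p=2$. Pansu \cite{p1} showed that real hyperbolic $m$-space has torsion in degree $k$ only at $p=(m-1)/(k-1)$, whereas certain non-symmetric solvable groups have torsion on intervals of exponents. Let $r$ be the rank of $X$. Bourdon and R\'emy proved that for large $p$ the cohomology is nonzero in degree $r$ and zero above it \cite{br1}, and they found a critical exponent for $\SL_3(\R)/\SO_3$ \cite{br2}. Gromov predicted that the cohomology vanishes below degree $r$ and is Hausdorff in degree $r$. After partial results (see \cite{ln}), this was proved by Bader, Bader, Bader and Sauer \cite{bbbs}.

So $r+1$ is the first degree in which torsion can occur. To our knowledge, the exponents at which it occurs have not been determined for any irreducible space of rank at least three. Nor was it known whether the torsion of a symmetric space of noncompact type is always confined to finitely many exponents.

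Our starting point is the computation of the Cheeger constant of solvable Lie groups by Peyerimhoff and Samiou \cite{ps}. They get a lower bound by integrating along a flow which changes the volume at the rate $\tr\ad H$. They attain it with products of an interval and a F{\o}lner set of the unimodular kernel. For differential forms, the first step (used in this setting in \cite{p1,br1}) gives boundary values, and the second transplants torsion from representations of the solvable group, in the manner of \cite{cw,he}. We apply the second step to a Poisson process. It shows that, in the absence of torsion, closed forms which are also square integrable are dense. The first step shows that for a range of $p$ all these forms are exact.

In this note we determine the torsion exponents in degree $r+1$ for $\SL_n(\R)/\SO_n$, and we show that intervals of torsion occur in every rank $r\ge2$ (Theorem \ref{main} and Corollary \ref{cor}).

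\section{The Cheeger constants of the solvable group}

Let $X=G/K$ have rank $r$ and base point $o$. We identify $X$ with the Iwasawa group $S=NA$, with Lie algebra $\fs=\fn\oplus\fa$. Let $H_1,\dots,H_r$ be the basis of $\fa$ dual to the simple roots $\alpha_1,\dots,\alpha_r$, and put
$$2\rho(H)=\tr(\ad H|_\fn),\qquad c_i=2\rho(H_i).$$
We write $\lambda(a)$ for $\lambda(\log a)$. The Riemannian volume is $e^{-2\rho(a)}dn\,da$ (compare \cite{ps}), and $dn\,da$ is a right Haar measure. Throughout, $1/p+1/q=1$ and $\mu=\sum\mu_i\alpha_i$ with all $\mu_i>0$. Enveloping algebras are complex.

Let $\pi$ be a strongly continuous isometric representation of $S$ on a reflexive Banach space $V$, and let $V_\mu$ be its twist by the character $na\mapsto e^{\mu(a)}$. We write $V^\infty$ for the smooth vectors, and $V^{-\infty}=U(\fs)V$ for the dual of $(V^*)^\infty$. The Lie algebra differential $d$ is a closed operator on the cochains $\Lambda\fs^*\otimes V_\mu$. Its cohomology is denoted by $H^k(V_\mu)$, and its transpose by $\partial$.

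Averaging the action of $S$ on cochains against a bump function at the identity gives a chain map $R$ which sends coefficients in $V^{-\infty}$ to coefficients in $V^\infty$. Cartan's formula gives $1-R=dQ+Qd$, where $Q$ is an average of contractions composed with small translations. Hence $H^k(V_\mu)$ can be computed with $V^{-\infty}$, and also, including its topology, with $V^\infty$. Shrinking the bump function shows that smooth vectors form cores for $d$ and $\partial$. By the closed range theorem, $H^{k+1}(V_\mu)$ is therefore Hausdorff if and only if there is $h>0$ with
\begin{equation}\label{ineq}
h\,|\langle d\beta,\psi\rangle|\le\|d\beta\|\,\|\partial\psi\|
\end{equation}
for all smooth $k$-cochains $\beta$ and smooth dual $(k+1)$-chains $\psi$. Let $h_k(V_\mu)\ge0$ be the best constant. As norms we take the $\ell^p$-sum, respectively the $\ell^q$-sum, of the norms of the coefficients in a fixed basis.

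We write $L^p_\mu$ for $V_\mu$ when $V=L^p(S,dn\,da)$ is the right regular representation. Multiplication by $e^{\mu}$ identifies its complex with the de Rham complex of $X$, with a norm equivalent to
\begin{equation}\label{norm}
\|\omega\|_\mu=\Big(\int_S|\omega|^pe^{-p\mu(a)}\,dn\,da\Big)^{1/p}.
\end{equation}
In this case compactly supported smooth forms are dense in the graph norms. Ordinary $L^p$-cohomology is the case $\mu_i=c_i/p$.

\begin{lm}\label{transfer}
For every isometric representation of $S$ on a space $V=L^p(\Omega)$ we have $h_k(L^p_\mu)\le h_k(V_\mu)$.
\end{lm}

\noindent Proof: As in \cite{ps}, choose first a large cube $B\subset A$ and then a sufficiently invariant F{\o}lner set $K_0$ in the nilpotent group $N$. With respect to $dn\,da$, the set $E=K_0B$ is almost invariant under right translations from a given compact set. Smoothing its indicator function gives $F\in C_c^\infty(S)$ with $0\le F\le1$ and uniformly bounded left invariant derivatives. Outside a set of measure $o(|E|)$ we have $F=1_E$ and $dF=0$.

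For smooth $\beta,\psi$ with coefficients in $V,V^*$ put
$$\tilde\beta(s)=F(s)\pi(s)\beta,\qquad\tilde\psi(s)=F(s)\pi^*(s)\psi,$$
where $\pi^*$ is the contragredient and both act on the coefficients only. Then $d\tilde\beta=F\pi(s)d\beta+dF\wedge\pi(s)\beta$, and similarly for $\partial\tilde\psi$. Evaluation at almost every point of $\Omega$ gives a compactly supported smooth cochain and chain on $S$. Apply \eqref{ineq} to them, integrate over $\Omega$ and use H\"older's inequality. After division by $|E|$, the limit is \eqref{ineq} for $\beta,\psi$ with $h=h_k(L^p_\mu)$.
\proofend

Deleting the simple root $\alpha_i$ gives a subalgebra $\fs'$, spanned by the $H_l$, $l\ne i$, and the root spaces of $\fn$ on which $H_i$ acts trivially. The group $S'$ is isomorphic to the Iwasawa group of the semisimple part of the corresponding Levi subgroup. Put $\mu'=\sum_{l\ne i}\mu_l\alpha_l$.

\begin{lm}\label{levi}
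If $\mu_i<1$ and $h_k(L^p_{\mu'})=0$ for $S'$, then $h_{k+1}(L^p_\mu)=0$ for $S$.
\end{lm}

\noindent Proof: Let $\fs$ act on $L^p(\R,e^{-p\mu_iu}du)$ as follows. The element $H_i$ acts by $\partial_u$, the root space of $\alpha_i$ acts through a nonzero linear form by real multiples of $\sqrt{-1}\,e^u$, and the other $H_l$ and root spaces act by zero. Together with the projection $S\to S'$, this gives a representation on functions on $S'\times\R$. It has the form $V_\mu$ with $V$ an $L^p$-space.

Let $\chi(u)$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. The $1$-cocycle $d\chi$ has coefficients proportional to $\chi'$ and $e^u\chi$. These are smooth vectors, because $\mu_i<1$. The integral $\int du$ is continuous on smooth vectors: near $-\infty$ because $\mu_i>0$, and near $+\infty$ because multiplication by $e^u$ is continuous on them. Thus
$$\eta\mapsto\eta\wedge d\chi,\qquad\beta\mapsto\int(\iota_{H_i}\beta)|_{\fs'}\,du$$
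are, up to sign, continuous chain maps between the smooth complexes, and their composition sends $\eta$ to $\pm\eta$. So $H^{k+1}(L^p_{\mu'})$ is a topological direct summand of $H^{k+2}(V_\mu)$. Hence $h_{k+1}(V_\mu)=0$, and Lemma \ref{transfer} applies.
\proofend

\begin{lm}\label{ranktwo}
Let $G=\SL_3(\R)$, or $G=\SO(2,3)$ with $\alpha_2$ short. If $\mu_1<1<\mu_2$ and $\mu_2-\mu_1=1/p$, then $h_2(L^p_\mu)=0$.
\end{lm}

\noindent Proof: Let $X_1,X_2$ be simple root vectors and $b=p\mu_1+2=p\mu_2+1$. The formulas
$$X_1=\sqrt{-1}\,\xi,\quad X_2=\zeta\partial_\xi,\quad H_1=\xi\partial_\xi+\zeta\partial_\zeta,\quad H_2=\zeta\partial_\zeta$$
define an action of $S$ on functions on the half plane $\zeta>0$, with $[X_2,X_1]=\sqrt{-1}\,\zeta$. On $L^p(\zeta^{-b}d\xi\,d\zeta)$ it has the form $V_\mu$.

Choose a smooth $\chi(\zeta)$ equal to $1$ near $0$ and to $0$ near $\infty$, and a smooth $g$ with $g'$ compactly supported and $\int g'=1$. In the complex with coefficients in all smooth functions, put $\beta=d\big(g(\xi/\zeta)\,d\chi\big)$. The coefficients of this $2$-cocycle and all their $\fs$-derivatives are $O(\zeta)$, and they are supported where $\zeta$ and $|\xi|/\zeta$ are bounded. They are smooth vectors, since $p>b-2$.

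On smooth $3$-cochains define
$$\ell(\eta)=\iint\eta(X_2,H_1,H_2)\,\zeta^{-2}d\xi\,d\zeta .$$
This is continuous by H\"older's inequality: multiplication by polynomials is continuous on smooth vectors, and $(b/p-2)q>-1$ because $p<b-1$. For $\eta=d\gamma$ the function under the integral is
$$X_2\gamma(H_1,H_2)-H_1\gamma(X_2,H_2)+(H_2-1)\gamma(X_2,H_1),$$
and each term has integral zero against $\zeta^{-2}d\xi\,d\zeta$. So $\psi=\ell\circ R$ is a smooth chain with $\partial\psi=0$, and
$$\langle\alpha_2\wedge\beta,\psi\rangle=\ell(\alpha_2\wedge\beta)=\iint g'(\xi/\zeta)\,\zeta\chi'(\zeta)\,\zeta^{-2}d\xi\,d\zeta=-1 .$$
Now twist $V$ by the unitary character $e^{\sqrt{-1}\,t\alpha_2}$. In the twisted complex $\|d\beta\|$ and $\|\partial\psi\|$ are $O(|t|)$, while $|\langle d\beta,\psi\rangle|=|t|$. Apply Lemma \ref{transfer} and let $t\to0$.
\proofend

Our main source of torsion is the next result. The use of sparse random sums to combine an $L^p$-norm with an $L^2$-norm goes back to Rosenthal \cite{ro}.

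\begin{thm}\label{dense}
Let $p\ge2$ and $h=h_k(L^p_\mu)>0$. Then the $k$-cocycles with coefficients in $(L^p\cap L^2)(S,dn\,da)$ are dense among the $k$-cocycles of $L^p_\mu$.
\end{thm}

\noindent Proof: Take a Poisson process on $S$ with intensity $t\,dn\,da$, and give its points $x$ independent random signs $\eps_x$. Right translations preserve the law, so $S$ acts isometrically on the $L^p$-space of this probability space. The map $I(f)=\sum_x\eps_xf(x)$ is equivariant and sends $C_c^\infty(S)$ to smooth vectors, both in $L^p$ and in $L^q$. For $f,g\in C_c^\infty(S)$ we have
$$\mathbb E\,I(f)I(g)=t\int fg,\qquad\mathbb E|I(f)|^p=t\|f\|_p^p+O_f(t^2)\quad(t\to0).$$
The second formula follows by conditioning on the number of points in the support of $f$. Since $q\le2$, averaging over the signs gives $\mathbb E|I(g)|^q\le\mathbb E\sum_x|g(x)|^q$. Hence, for any measurable decomposition $g=g_1+g_2$, which we may restrict to the support of $g$,
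$$(\mathbb E|I(g)|^q)^{1/q}\le t^{1/q}\|g_1\|_q+t^{1/2}\|g_2\|_2 .$$
Let $\beta,\psi$ be compactly supported and smooth, and $\partial\psi=g_1+g_2$. Lemma \ref{transfer}, applied to $I\beta$ and $I\psi$, yields
\begin{equation}\label{poisson}
h\,|\langle\beta,\partial\psi\rangle|\le\big(\|d\beta\|_p^p+O_\beta(t)\big)^{1/p}\big(\|g_1\|_q+C_t\|g_2\|_2\big).
\end{equation}

Suppose that a $k$-chain $\sigma$ in $L^q$ annihilates all cocycles in $L^p\cap L^2$. The dual of $L^q+L^2$ is $L^p\cap L^2$. By the Hahn--Banach theorem there are compactly supported smooth $\psi_j$ with
$$\partial\psi_j=\sigma+g_j'+g_j'',\qquad\|g_j'\|_q+\|g_j''\|_2\to0 .$$
In \eqref{poisson} let first $j\to\infty$ and then $t\to0$. We obtain $h|\langle\beta,\sigma\rangle|\le\|d\beta\|_p\|\sigma\|_q$. By density this holds on the whole domain of $d$. So $\sigma$ annihilates every cocycle in $L^p$, which proves the theorem.
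\proofend

\section{The cohomology in the degree of the rank}

Put $J=\{i:\mu_i\ge1\}$. Let $\fl_J\supset\fa$ be the Levi subalgebra of $\fg$ with simple restricted roots $\alpha_i$, $i\in J$, and let $\fn_J=\fn\cap\fl_J$. Let $M_J$ be the $\fg$-module induced from the trivial module of the parabolic subalgebra $\fl_J+\bar\fn$, where $\bar\fn$ is opposite to $\fn$. As an $\fn$-module, $M_J=U(\fn)/U(\fn)\fn_J$.

Choose a Cartan subalgebra of $\fg_\C$ containing $\fa$, and positive roots compatible with $\fn$, with half sum $\rho_\C$. For $w$ in the Weyl group of $\fg_\C$, let $M(w)$ be the Verma module of lowest weight $\lambda_w=\rho_\C-w\rho_\C$. We use two known results.
\begin{itemize}
\item[(A)] The trivial module has a resolution by the modules $C_j=\bigoplus_{\ell(w)=j}M(w)$. For $\ell(y)=\ell(w)+1$, the component $M(y)\to M(w)$ is injective if $w<y$ in the Bruhat order, and zero otherwise (\cite{bgg}, \cite[Chapter 6]{hu}).
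\item[(B)] Translation to the wall of a simple root $\alpha$ is an exact functor, and it kills $M(w)/M(ws_\alpha)$ when $ws_\alpha>w$ \cite[Chapter 7]{hu}. A simple subquotient of some $M(w)$ which is killed by these functors for all simple roots of $(\fl_J)_\C$ is annihilated by $\Ann M_J$. Such modules are spaces of sections of $\mathcal D$-modules on the partial flag variety; see \cite{bb,ja}.
\end{itemize}

\begin{lm}\label{flow}
\begin{itemize}
\item[(a)] If all $\mu_i<1$, or if all $\mu_i>1$, then $h_r(L^p_\mu)>0$.
\item[(b)] If all $\mu_i\ge1$, then $H^r(L^p_\mu)=0$.
\item[(c)] For $V=(L^p\cap L^2)(S,dn\,da)$, the space $H^r(V_\mu)$ embeds in $\Hom_\fs(\M,V_\mu^{-\infty})$, where $\M$ is a $\fg$-module annihilated by a power of $\Ann M_J$.
\end{itemize}
\end{lm}

\noindent Proof: For $t\ge0$ the maps $\Ad\exp(-tH_i)$ are bounded on $\fs$. So in any isometric representation the operators $\pi(\exp tH_i)$, $t\ge0$, are equicontinuous on smooth vectors. Integration along this flow shows that
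\begin{equation}\label{invert}
\pi(H_i)-c\ \text{ is invertible on smooth vectors for every } c>0 .
\end{equation}

Suppose that all $\mu_i<1$, and filter the smooth complex by the degree in $\fn^*$. The graded pieces are Koszul complexes of $\fa$ with coefficients in $\Lambda^j\fn^*\otimes V_\mu^\infty$. For $j>0$, every weight $\lambda$ of $\Lambda^j\fn$ has $\lambda(H_i)\ge1>\mu_i$ for some $i$. By \eqref{invert} these pieces are acyclic. The piece $j=0$ lives in degrees at most $r$, so $H^{r+1}(L^p_\mu)=0$.

For general $\mu$, call $w$ \emph{admissible} if $\lambda_w(H_i)\ge\mu_i$ for all $i$. Since $\lambda_w$ increases with $w$, the non-admissible terms of (A) form a subcomplex. As an $\fs$-module, $M(w)$ is a direct sum of copies of $U(\fs)\otimes_{U(\fa)}\C_{\lambda_w}$. If $\lambda_w(H_i)<\mu_i$, then Shapiro's lemma, \eqref{invert} for $V^*$, and its transpose give
$$H_*\big(\fs;M(w)\otimes(V_\mu^*)^\infty\big)=0,\qquad\Ext^*_\fs\big(M(w),V_\mu^{-\infty}\big)=0 .$$
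So we may discard the non-admissible terms when computing the homology of $\partial$ and the cohomology of $d$.

Let $w$ be admissible. A reduced word for $w$ contains, for each $i$, a simple root restricting to $\alpha_i$. Hence $\ell(w)\ge r$. Suppose that $\ell(w)=r$ and $w'=ws_\alpha<w$. Then $\alpha$ restricts to some $\alpha_i$, and all letters of $w'$ vanish on $H_i$. Thus
\begin{equation}\label{descent}
\mu_i\le\lambda_w(H_i)=(\lambda_{w'}+w'\alpha)(H_i)=1 .
\end{equation}
If all $\mu_i>1$, there is therefore no admissible $w$ of length at most $r$. The homology of $\partial$ then vanishes in degree $r$, so $\partial$ has closed range there. This completes the proof of (a).

Now let $V=L^p$ or $L^p\cap L^2$. As there are no admissible terms below degree $r$, the space $H^r(V_\mu)$ consists of the $\fs$-maps $T:C_r\to V_\mu^{-\infty}$ which vanish on the image of $C_{r+1}$ and on the non-admissible summands. Let $D$ be the set of $w$ of length $r$ with $ws_\alpha>w$ for all simple roots $\alpha$ of $(\fl_J)_\C$. We claim that $T$ vanishes on $M(w)$ for $w\notin D$.

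If such a $w$ is admissible, \eqref{descent} gives $\lambda_w(H_i)=\mu_i$ for some $i\in J$. The $\fs$-generators of $M(w)$ are then sent to vectors $v$ with $\pi(H_i)v=0$. For a test function $f$, the right translates of $f$ by $\exp tH_i$, $t\to+\infty$, leave every compact set, and their left invariant derivatives stay bounded in $L^q$. Since $v$ is a finite sum of derivatives of $L^p$-functions, it follows that $\langle v,f\rangle=0$. This proves the claim. It also proves (b), where $D$ is empty.

Thus $T$ factors through the cokernel $\M$ of $C_{r+1}\to\bigoplus_{w\in D}M(w)$. Let $w\in D$ and let $\alpha$ be a simple root of $(\fl_J)_\C$. By the lifting property of the Bruhat order, $w$ is the only element of $D$ below $ws_\alpha$. Hence $\M$ is a quotient of $\bigoplus_{w\in D}M(w)/M(ws_\alpha)$, for each such $\alpha$. By (B), $\Ann M_J$ annihilates its finitely many composition factors.
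\proofend

From now on $G$ is $\SL_n(\R)$ with $n=r+1$, or $\SO(r,s)$ or $\SU(r,s)$ with $s>r$, or $\Sp_{2r}(\R)$ with $r\ge2$. We use the standard coordinates $y_i$ on $\fa$ and the standard numbering of the simple roots. Then
$$\begin{array}{ll}
\SL_n(\R): & c_k=k(n-k),\\
\SO(r,s): & c_k=k(r+s-1-k),\\
\SU(r,s): & c_k=2k(r+s-k),\\
\Sp_{2r}(\R): & c_k=k(2r+1-k)\ \text{ for }k<r,\qquad c_r=r(r+1)/2 .
\end{array}$$
The next lemma is in the spirit of Howe's notion of rank \cite{ho}.

\begin{lm}\label{singular}
Suppose that $G=\SL_n(\R)$, $n\ge5$, and $J=\{2,\dots,r-1\}$. Alternatively, suppose that $J=\{2,\dots,r\}$, with $r\ge4$ for $\SO(r,s)$ and $r\ge3$ for $\SU(r,s)$ and $\Sp_{2r}(\R)$. Then $H^r\big((L^p\cap L^2)_\mu\big)=0$.
\end{lm}

\noindent Proof: It suffices to find $z\in U(\fs)\cap\Ann M_J$ which is an eigenvector of $\Ad S$ and is injective on $L^2_\mu$. Indeed, the kernel of $z$ on distribution vectors is then stable under smoothing, so it is zero as well, and Lemma \ref{flow}(c) applies.

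For $\SL_n(\R)$, $n\ge6$, let $z$ be the $3\times3$ minor in the upper right corner of the matrix $(E_{ab})$ of elementary matrices. For the other groups, the root spaces of the roots $y_a+y_b$ form an abelian ideal of $\fn$, consisting of skew, Hermitian or symmetric $r\times r$ matrices. Let $z$ be the leading $4\times4$ Pfaffian in the skew case, and the leading $3\times3$ determinant otherwise.

In all these cases $z$ is a polynomial in commuting elements and is central in $U(\fn)$. Each of its monomials has a factor in $(\fn_J)_\C$. So $z$ annihilates $M_J$. On the corresponding abelian subgroup, $L^2(S)$ is a multiple of the regular representation. By the Fourier transform, $z$ is injective.

There remains $\SL_5(\R)$. The corner minor $\Delta=E_{14}E_{25}-E_{15}E_{24}$ is central in $U(\fn)$, and it is injective on $L^2$ as before. In the $3\times3$ corner minor replace $E_{33}$ by its traceless part $H$, and symmetrize. This gives an element $z_0\in\Delta H+U(\fn)$ which commutes with $\fn$ and has the same weight $y_1+y_2-y_4-y_5$ as $\Delta$. The space of this weight in $M_J$ is spanned by $E_{14}E_{25}\cdot1=\Delta\cdot1$. Therefore some $z=z_0+c\Delta$ kills the generator, and hence all of $M_J$.

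Twisting by $\mu$ only changes $c$. For $\nu\in\C$ let $\mathcal K_\nu$ be the kernel of $z_0+\nu\Delta$ in $L^2(S)$. It is closed and invariant under left and right translations. Its orthogonal projection is therefore central in the group von Neumann algebra. For $\nu\ne\nu'$ we have $\mathcal K_\nu\cap\mathcal K_{\nu'}\subset\ker\Delta=0$, so these spaces are orthogonal. Multiplication by unitary characters of $A$ maps $\mathcal K_\nu$ onto each $\mathcal K_{\nu+\sqrt{-1}\,t}$, $t\in\R$. Since $L^2(S)$ is separable, $\mathcal K_\nu=0$.
\proofend

Next we construct nontrivial classes. Put $\theta=y_1-y_n$ for $\SL_n(\R)$ and $\theta=y_1$ otherwise, and let $\varrho(x)=\sqrt{1+\dist(o,x)^2}$.

\begin{lm}\label{form}
Let $p\mu=2\rho+\kappa\theta$ with $\kappa\ge0$. There is a closed smooth $r$-form $\omega$ on $X$ with the following properties.
\begin{itemize}
\item[(a)] If $p>c_1+\kappa$, then $\|\omega\|_\mu<\infty$. If $p=c_1+\kappa$, then $\|e^{-\eps\varrho}\omega\|_\mu<\infty$ for all $\eps>0$.
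\item[(b)] For small $\eps\ge0$, $\omega$ is not a limit in the norm $\|e^{-\eps\varrho}\,\cdot\,\|_\mu$ of forms $d\gamma$ with $\gamma$ and $d\gamma$ of finite norm.
\end{itemize}
\end{lm}

\noindent Proof: Let $F=Ao$. For $Y\in\fa$ put $\delta(Y)=\min_l\sum_i|y_i-y_l|$ for $\SL_n(\R)$, and $\delta(Y)=\sum_i|y_i|$ otherwise. We first find a closed form with
\begin{equation}\label{decay}
|\omega|(ke^Yo)\le Ce^{-\delta(Y)}\quad(k\in K),\qquad\int_F\omega\ne0 .
\end{equation}

For the orthogonal, unitary and symplectic groups, $X$ is the domain $ZZ^*<1$ in the real, complex or complex symmetric matrices with $r$ rows. The singular values of $Z=ke^Yo$ are $\tanh|y_i|$. Unit tangent vectors at $Z$ have the form $(1-ZZ^*)^{1/2}B(1-Z^*Z)^{1/2}$ with $B$ bounded. Let $v=(1,\dots,1)^\top$ and
$$\omega=d(Zv)_1\wedge\dots\wedge d(Zv)_r .$$
Then $|\omega|\le C\det(1-ZZ^*)^{1/2}\le Ce^{-\delta(Y)}$, and $\int_F\omega=\pm2^r$.

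For $\SL_n(\R)$ we average Poincar\'e duals of totally geodesic cycles, as in the theory of special cycles \cite{km}. Let $\Sigma$ be the sphere of rays in $\R^n$, and $P=\{(v,w)\in\Sigma\times\Sigma:\langle v,w\rangle>0\}$. The action $(v,w)\mapsto(gv,g^{-\top}w)$ is transitive on $P$ with unimodular stabilizer, so it preserves a volume form $\Theta$. The map
$$\Phi:X\times\Sigma\to P,\qquad\Phi(go,v)=\big(v,(gg^\top)^{-1}v\big),$$
is equivariant. Choose $f\in C_c^\infty(P)$, $f\ge0$, $f\ne0$, supported where all coordinates of $v$ and $w$ are positive. The fibre integral $\omega=\int_\Sigma\Phi^*(f\Theta)$ is a closed $(n-1)$-form. If $\Sigma_+$ is the positive orthant, then $\Phi$ maps $F\times\Sigma_+$ diffeomorphically onto $\Sigma_+\times\Sigma_+$. Hence $\int_F\omega=\pm\int_Pf\Theta\ne0$.

By equivariance, $|\omega|(ke^Yo)$ is at most a constant times the measure of the set of unit vectors $u$ with $|e^Yu|\,|e^{-Y}u|\le C$. If $u_l$ is a largest coordinate of such a vector, then $|u_i|\le C'e^{-|y_i-y_l|}$ for all $i$. This gives \eqref{decay}.

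The norm \eqref{norm} is the $L^p$-norm for the volume weighted by $e^{-\kappa\theta(a)}$. For dominant $Y$ we have $2\rho(Y)\le c_1\delta(Y)$ and $\theta(Y)\le\delta(Y)$. By Kostant's convexity theorem, the $A$-component of $ke^Yo$ satisfies $|\theta(a)|\le\theta(Y)$. The volume density in polar coordinates is $O(e^{2\rho(Y)})$, and (a) follows.

For (b), consider the $k\in K$ for which all chambers at infinity of $kF$ are opposite to the chamber fixed by $S$. They form an open dense set. By \eqref{decay} and continuity, it contains a compact set $K_1$ with $\int_{K_1}\int_{kF}\omega\,dk\ne0$. Write $Y^+$ for the dominant conjugate of $Y$, and $w_0$ for the longest element of the restricted Weyl group. By the Bruhat decomposition, the $A$-component of $ke^Yo$ is $\exp(w_0Y^++O(1))$, uniformly for $k\in K_1$. So the weight $e^{-\kappa\theta(a)}$ is bounded below near these flats.

The operator $R$ is pointwise bounded by local $L^p$-norms. The set of $k$ for which $ke^Yo$ lies in a given unit ball has measure $O(e^{-2\rho(Y^+)})$. Hence, for every form $\eta$,
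$$\int_{K_1}|R\eta|^p(ke^Yo)\,dk\le Ce^{-2\rho(Y^+)+\eps p|Y|}\,\|e^{-\eps\varrho}\eta\|_\mu^p .$$
For small $\eps$ the right side decays exponentially in $Y$. The functional $\eta\mapsto\int_{K_1}\int_{kF}R\eta\,dk$ is therefore continuous. By Stokes' theorem on large balls of $kF$, it vanishes on the forms $d\gamma$. It is nonzero on $\omega$, because $\omega-R\omega=dQ\omega$ and $Q\omega$ decays exponentially.
\proofend

\section{The torsion}

\begin{thm}\label{main}
For every symmetric space $X$ of noncompact type and rank $r$, we have $T^{r+1,p}(X)=0$ unless
\begin{equation}\label{range}
\min_i\,\tr(\ad H_i|_\fn)\le p\le\max_i\,\tr(\ad H_i|_\fn).
\end{equation}
On the other hand, $T^{r+1,p}(G/K)\ne0$ in each of the following cases:
$$\begin{array}{lll}
\SL_n(\R), & n\ge3, & n-1\le p\le\lfloor n^2/4\rfloor;\\[2pt]
\SO(r,s), & s>r\ge4, & r+s-2\le p\le(r-2)(s+1);\\[2pt]
\SU(r,s), & s>r\ge3, & 2(r+s-1)\le p\le2(r-1)(s+1);\\[2pt]
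\Sp_{2r}(\R), & r\ge4, & 2r\le p\le r(r+1)/2;\\[2pt]
\SO(r,r+1), & r\ge2, & r^2-1\le p\le r^2.
\end{array}$$
\end{thm}

\noindent Proof: Put $\mu_i=c_i/p$. The first assertion is Lemma \ref{flow}(a).

For the second, suppose first that $G=\SL_{2m}(\R)$ or $\SO(m,m+1)$ and $m^2-1<p<m^2$. Here $c_m=m^2$, $c_{m-1}=m^2-1$, and $c_i<p$ for all $i\ne m$. By Lemma \ref{levi} we may delete all simple roots except $\alpha_{m-1}$ and $\alpha_m$. Lemma \ref{ranktwo} then applies.

In the remaining cases let $j$ be the largest index with $c_j\le p$, taken among $j\le n/2$ for $\SL_n(\R)$ and among $j<r$ for $\Sp_{2r}(\R)$. Delete the roots $\alpha_i$ with $i<j$, and for $\SL_n(\R)$ also those with $i>n-j$. All of them have $\mu_i<1$. What remains is a group $G'$ of the same family, with $n'=n-2j+2$ for $\SL_n(\R)$ and with rank $r'=r-j+1$ otherwise. The formulas for $c_k$ give
$$p\mu'=2\rho'+\kappa\theta',\qquad\kappa=c_{j-1},\qquad c_1'+\kappa=c_j,$$
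where $c_0=0$. By Lemma \ref{levi} it is enough to show $h_{r'}(L^p_{\mu'})=0$. Assume that this constant is positive, and let $\omega$ be the form of Lemma \ref{form} for $G'$.

Suppose that $p>c_j$. For $\SL_n(\R)$ we have $n'\ge5$, since $n'=4$ is the case treated above. For the other groups, the upper bound on $p$ gives $r'\ge4$ in the orthogonal case and $r'\ge3$ otherwise. In each case $J$ is as in Lemma \ref{singular}. So all $r'$-cocycles with coefficients in $L^p\cap L^2$ are exact. By Theorem \ref{dense}, exact forms are dense among the closed $r'$-forms of $L^p_{\mu'}$. This contradicts Lemma \ref{form}.

Finally suppose that $p=c_j$. Then all $\mu_i'\ge1$, and $H^{r'}(L^p_{\mu'})=0$ by Lemma \ref{flow}(b). By our assumption and the open mapping theorem, every $r'$-form $\beta$ in the domain of $d$ can be written as
$$\beta=d\gamma+\beta_1,\qquad\|\beta_1\|\le C\|d\beta\|,\qquad\|\gamma\|\le C(\|\beta\|+\|d\beta\|).$$
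Take $\beta=e^{-\eps\varrho}\omega$, so that $\|d\beta\|\le\eps\|\beta\|$. The closed form $\omega_1=\omega-d(e^{\eps\varrho}\gamma)$ satisfies
$$\|e^{-\eps\varrho}\omega_1\|=\|\beta_1-\eps\,d\varrho\wedge\gamma\|\le\tfrac12\|e^{-\eps\varrho}\omega\|$$
once $\eps$ is small in terms of $C$. Iterating, we find that $\omega$ is a limit of exact forms in the weighted norm. This again contradicts Lemma \ref{form}.
\proofend

In two cases the interval fills the whole range \eqref{range}.

\begin{coro}\label{cor}
For $n\ge3$ and $1<p<\infty$,
$$T^{n,p}\big(\SL_n(\R)/\SO_n\big)\ne0\quad\Longleftrightarrow\quad n-1\le p\le\lfloor n^2/4\rfloor .$$
The symmetric space of $\SO(2,3)$ has torsion in degree $3$ if and only if $3\le p\le4$. In every rank $r\ge2$ there is an irreducible symmetric space with torsion on a nondegenerate interval of exponents.
\end{coro}

\noindent Proof: The extreme values of $k(n-k)$, $1\le k\le n-1$, are $n-1$ and $\lfloor n^2/4\rfloor$. For $\SO(2,3)$ we have $c_1=3$ and $c_2=4$. The last assertion follows from the case $\SO(r,r+1)$ of Theorem \ref{main}.
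\proofend

\noindent Remarks: Inequality \eqref{ineq} is symmetric in $\beta$ and $\psi$. So Theorem \ref{main} also gives torsion in degree $\dim X-r$ for the conjugate exponents. Since $L^p$-cohomology and its topology are quasi-isometry invariants (see \cite{gr,ln}), the same results hold for the $\ell^p$-cohomology of cocompact lattices.

In the second, third and fourth cases of Theorem \ref{main}, the left endpoint is sharp by \eqref{range}. The right endpoint is smaller than $\max_ic_i$, and we have not determined the torsion for all exponents in between. Degrees above $r+1$ are not treated here, apart from the dual degree.

\begin{thebibliography}{99}\small
\bibitem{bbbs} Sa. Bader, Sh. Bader, U. Bader, R. Sauer, \emph{Fixed point properties and cohomology of Banach representations of arithmetic groups}, arXiv:2609.24951.
\bibitem{bgg} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, \emph{Differential operators on the base affine space and a study of $\fg$-modules}, in: Lie groups and their representations, Halsted, 1975, 21--64.
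\bibitem{bo} A. Borel, \emph{The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95--105.
\bibitem{bb} W. Borho, J.-L. Brylinski, \emph{Differential operators on homogeneous spaces I}, Invent. Math. 69 (1982), 437--476.
\bibitem{br1} M. Bourdon, B. R\'emy, \emph{Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups}, J. \'Ec. polytech. Math. 10 (2023), 771--814.
\bibitem{br2} M. Bourdon, B. R\'emy, \emph{De Rham $L^p$-cohomology for higher rank spaces and groups: critical exponents and rigidity}, arXiv:2312.14025.
\bibitem{cw} R. Coifman, G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conf. Ser. Math. 31, AMS, 1977.
\bibitem{gr} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.
\bibitem{he} C. Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. 154 (1971), 69--82.
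\bibitem{ho} R. Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in: Harmonic analysis and group representations, Liguori, 1982, 223--331.
\bibitem{hu} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, AMS, 2008.
\bibitem{ja} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
\bibitem{km} S. Kudla, J. Millson, \emph{The theta correspondence and harmonic forms I}, Math. Ann. 274 (1986), 353--378.
\bibitem{ln} A. L\'opez Neumann, \emph{Vanishing of the second $L^p$-cohomology group for most semisimple groups of rank at least 3}, arXiv:2302.09307.
\bibitem{p1} P. Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. 83 (2008), 327--357.
\bibitem{p2} P. Pansu, \emph{$L^p$-cohomology of symmetric spaces}, arXiv:math/0701151.
\bibitem{ps} N. Peyerimhoff, E. Samiou, \emph{The Cheeger constant of simply connected, solvable Lie groups}, Proc. Amer. Math. Soc. 132 (2004), 1525--1529.
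\bibitem{ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.
\end{thebibliography}

\end{document}
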